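\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\vp{\varepsilon}
\def\N{\mathbb{N}}
\def\T{\mathcal{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\LL{\mathbb{L}}
\def\ee{\mathbf{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Depth and profile of depth-weighted trees with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a concentration theorem for the depth-weighted trees of Leckey, Mitsche and Wormald which requires no assumption on the weights. For every weight function and every $k$, the number of steps needed to reach depth $k$ is within a tight factor of its mean, and so is the size of each generation at that time. The fluctuations are dominated by those of an exponential variable, which is optimal, and the means are given by an explicit recursion. In the same generality, we prove a covariance inequality for the profile and a comparison theorem between weight functions. We deduce that the centred depth is tight for all non-increasing weights and all doubling weights, and that the depth obeys a law of large numbers for all non-decreasing log-concave weights. For exponential weights, the speed exists and is continuous and strictly increasing in the growth rate. The main tool is a monotonicity property of the tree seen at the birth of a typical vertex of a given depth.
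\end{abstract}

\section{Introduction}

The depth of the classical growing trees is known up to a bounded error. For the uniform random recursive tree, the first order $e\log n$ goes back to \cite{Pit94}, and the fluctuations are of constant order \cite{Drm09,AF13}. Similar results hold for binary search trees \cite{Ree03,Drm03} and for a large class of weighted recursive trees \cite{PS22}. In these models the attachment rule is the same in every generation. Much less is known when it is not.

The basic model in which the rule depends on the generation is due to \cite{LMW20}. Write $\N=\{0,1,\ldots\}$ and fix a weight function $f:\N\to(0,\infty)$. The depth $d(v)$ of a vertex is its distance to the root, and the depth $d(\T)$ of a tree is the largest depth of its vertices. The tree $\T_0$ consists of a root $v_0$. Given $\T_n$, we pick $V_n\in\T_n$ according to
\[
\P(V_n=v\mid \T_n)=\frac{f(d(v))}{\sum_{u\in\T_n}f(d(u))},
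\]
and we give it a child $v_{n+1}$ to form $\T_{n+1}$.

These depth-weighted trees have so far been studied one class of weights at a time. Theorem~2.3 of \cite{LMW20} shows that the mean depth is of order $\log n$ for bounded and for polynomially increasing weights, and is $O((\log n)^{1/(1-\beta)})$ for $f(k)=\exp(k^\beta)$ with $0<\beta<1$. In \cite{LLLM26}, the depth is shown to be equivalent to $e\log n$ for convergent, periodic and slowly growing weights, to be of order $n$ when $f(k+1)/f(k)\to c>1$, and to be equivalent to $n$ for super-exponential weights. Kammerer \cite{Kam26} finds the asymptotic profile when $\log f$ is bounded and has a Ces\`aro limit. He also constructs a weight function with two values for which $d(\T_n)/\log n$ does not converge. This leaves open whether the growth of the tree follows any deterministic law when $f$ is general.

\paragraph{Main results.} We show that it does, for every $f$, once the error is measured as a factor in the number of vertices. Let $\LL_n(j)$ be the number of vertices of depth $j$ in $\T_n$, and set
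\[
\tau_k\coloneqq\min\{n;\ d(\T_n)=k\},\qquad \mu_k\coloneqq\E(\tau_k),\qquad \mu_k(j)\coloneqq\E(\LL_{\tau_k}(j)),\qquad S_j\coloneqq\sum_{i=0}^{j-1}\log f(i).
\]
Thus $\mu_k=\sum_{j=1}^k\mu_k(j)$, and we will see that it is finite. Its inverse is $a(x)\coloneqq\max\{k;\ \mu_k\le x\}$.

A positive integer-valued random variable $Y$ with finite mean is called \emph{new better than used in expectation} (NBUE) if
\begin{equation}\label{eq nbue}
\E((Y-m)_+)\le \E(Y)\,\P(Y>m)\qquad\text{for all } m\in\N.
\end{equation}
This notion comes from reliability theory \cite{BP75}. Let $\ee$ be an exponential variable of mean one. As recalled in Lemma \ref{lem nbue}, \eqref{eq nbue} implies that for all $x>0$ and all convex $\varphi$,
\begin{equation}\label{eq tails}
\P(Y\le x\E Y)\le x,\qquad \P(Y\ge x\E Y)\le e^{1-x},\qquad \E\,\varphi(Y/\E Y)\le\E\,\varphi(\ee).
\end{equation}

\begin{theorem}\label{th depth}
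For every weight function and every $k\ge1$, the time $\tau_k$ is NBUE, and therefore satisfies \eqref{eq tails}. In particular, for all $n\ge 1$ and $x\ge1$,
\[
\P\big(a(n/x)\le d(\T_n)\le a(xn)\big)\ge 1-\frac1x-e^{1-x}.
\]
\end{theorem}

The next result computes the means and describes the whole profile.

\begin{theorem}\label{th profile}
Let $f$ be any weight function and let $k\ge1$. Define functions on $[0,\infty)$ by $u_k=0$ and $u_i(r)=\exp\big(-f(i)\int_0^r(1-u_{i+1}(s))\,ds\big)$ for $0\le i<k$.
\begin{enumerate}[(i)]
\item For $1\le j\le k$, the variable $\LL_{\tau_k}(j)$ is NBUE, with mean
\[
\mu_k(j)=e^{S_j}\int_{r_0>\cdots>r_{j-1}>0}\ \prod_{i=0}^{j-1}u_i(r_i)\,dr_i .
\]
\item The sequence $(e^{-S_j}\mu_k(j))_{0\le j\le k}$ is log-concave.
\item For $1\le i\le j<k$,
\[
\Cov\big(\LL_{\tau_k}(i),\LL_{\tau_k}(j)\big)\le\frac{f(i-1)}{f(j)}\,\mu_k(i-1)\,\mu_k(j+1).
\]
\end{enumerate}
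\end{theorem}

Under the assumptions of \cite{Kam26}, the profile is asymptotically a random multiple of $e^{S_j}$ times a Gaussian density. That almost sure equivalent is more precise than ours where it applies. Theorem \ref{th profile} shows that for arbitrary weights, each generation is within a tight factor of $e^{S_j}$ times a log-concave sequence.

The tree can also be observed at other times. For $k,m\ge1$, let $\tau_{k,m}$ be the first $n$ such that $\T_n$ has $m$ vertices of depth at least $k$. We call a non-empty set $J\subset\{1,2,\ldots\}$ \emph{$k$-admissible} if $J\cap[k,\infty)$ is an initial segment of $\{k,k+1,\ldots\}$, possibly empty or infinite.

\begin{theorem}\label{th all times}
Let $f$ be any weight function, let $k,m\ge1$ and let $J$ be $k$-admissible. Then $Y=\sum_{j\in J}\LL_{\tau_{k,m}}(j)$ has a finite mean, and for all $x>0$,
\[
\P(Y\le x\E Y)\le 4x\qquad\text{and}\qquad \P(Y\ge x\E Y)\le 2e^{1-x/4}.
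\]
\end{theorem}

Since $\tau_{1,n}=n$, this applies to the volume of every ball around the root at every deterministic time. It also applies to $\tau_{k,m}$ and to $\LL_{\tau_{k,m}}(k)$, which together parametrise the graph of $n\mapsto\LL_n(k)$.

\begin{remark}
The exponential law in Theorem \ref{th depth} is optimal. Take $f(j)=1$ for $j<k-1$ and $f(k-1)=\eta$. In the continuous-time model of Section \ref{sec spine}, generation $j<k$ has size $(1+o(1))t^j/j!$ at time $t\to\infty$. Depth $k$ is reached when the integral of the size of generation $k-1$ equals $\ee/\eta$. Hence, as $\eta\to0$, the ratio $\tau_k/\mu_k$ converges in law to $\ee^{1-1/k}/\Gamma(2-1/k)$, which tends to $\ee$ as $k\to\infty$. Moreover, if the weights after depth $k-1$ increase fast enough, then at time $n=\lfloor\mu_k\rfloor$ the depth is less than $k$, or of order $n$, each with probability bounded away from zero. So $d(\T_n)$ itself need not be concentrated.
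\end{remark}

Our last general result compares two weight functions. Proposition 2.7 of \cite{LMW20} gives the stochastic comparison of the depths in the case where $f$ is constant.

\begin{theorem}\label{th comparison}
If $\tilde f/f$ is non-decreasing, then the corresponding trees can be coupled so that, almost surely, for all $n$ and $k$,
\[
\sum_{j\ge k}\LL_n(j)\le\sum_{j\ge k}\tilde\LL_n(j).
\]
In particular $d(\T_n)\le d(\tilde\T_n)$ for all $n$.
\end{theorem}

By Theorems \ref{th depth} and \ref{th profile}, bounding the fluctuations of $d(\T_n)$ becomes a question on the increments of $(\mu_k)$. We treat four classes of weights. Write $\ell_k\coloneqq\sum_{i<k}f(i)/f(k)$.

\begin{theorem}\label{th classes}
The following statements hold.
\begin{enumerate}[(i)]
\item The difference between $d(\T_n)$ and its median is tight, uniformly over all $n$ and all non-increasing $f$. If moreover $-\log f$ is regularly varying with positive index, then $d(\T_n)$ takes one of two consecutive deterministic values with probability tending to one.
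\item Assume that $f$ is doubling, that is $1/K\le f(j)/f(i)\le K$ whenever $i\le j\le 2i+1$. Then $a(n)=\Theta(\log n)$, and there is $c=c(K)>0$ such that for all $n\ge1$ and $m\in\N$,
\[
\P(d(\T_n)>a(n)+m)\le e^{-cm},\qquad \P(d(\T_n)<a(n)-m)\le \exp(1-e^{cm}).
\]
The ratios $(1+\LL_n(j))/(1+\mu_{a(n)}(j))$, for $n,j\in\N$, are tight in $(0,\infty)$.
\item If $f$ is non-decreasing and log-concave, then $d(\T_n)/a(n)\to1$ in probability, and the sequence
\[
\frac{d(\T_n)-a(n)}{\sqrt{a(n)\,\ell_{2a(n)}}}
\]
is tight. Moreover $\log\mu_k=\Theta(\ell_k+\log k)$.
\item There is an increasing homeomorphism $\nu:(1,\infty)\to(0,1)$ such that $d(\T_n)/n\to\nu(c)$ almost surely whenever $f(k+1)/f(k)\to c\in(1,\infty)$.
\end{enumerate}
\end{theorem}

Item (ii) covers every weight function bounded from above and from below, including the counterexample of \cite{Kam26}, and the product of such a function with any power of $k+1$. For $f(k)=\exp(k^\beta)$, item (iii) gives $a(n)=\Theta((\log n)^{1/(1-\beta)})$, which matches the upper bound of \cite{LMW20}. The convergence in (iv) was conjectured in \cite{LLLM26}.

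\paragraph{Other related models.} The argument extends to weights which also depend on the degree.

\begin{proposition}\label{prop degree}
Let $\gamma_i\in[0,\infty)\cup\{-1,-1/2,-1/3,\ldots\}$ for $i\in\N$, and give the weight $f(i)(1+\gamma_i m)$ to a vertex of depth $i$ with $m$ children. Then $\tau_k$ and $\LL_{\tau_k}(j)$ are NBUE for all $1\le j\le k$.
\end{proposition}

This family contains affine preferential attachment trees, binary and digital search trees, the trees of Aldous and Shields \cite{AS88}, and diffusion-limited aggregation on a tree \cite{BPP97}. In continuous time, all these models are branching random walks whose steps depend on the generation. Tightness of the extremal position of such walks is proved in \cite{BZ09,Fan12} under tail assumptions which are uniform in the generation. No such uniformity is available here.

\paragraph{Techniques.} We use the continuous-time embedding of \cite{LMW20} and look at the tree when a typical vertex of depth $j$ is born, among those born up to step $\tau_k$. The key observation is that the profile of this tree increases stochastically with $j$. For $j=k$ it is the final profile, and comparing the two gives \eqref{eq nbue} and the covariance inequality. The proof is a spine decomposition in the spirit of \cite{LPP95}. A related decomposition, together with stochastic monotonicity arguments, is used in \cite{BPP97} for exponential weights. The link between spines and the equilibrium distribution, which underlies \eqref{eq nbue}, appears in the proof of Yaglom's theorem in \cite{PR11}. For Theorem \ref{th comparison}, we start from the description of the profile by Cox processes in \cite{LLLM26} and use each generation as a clock for the next one. We do not use the martingale limits and Edgeworth expansions of \cite{Kam26}.

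\paragraph{Further directions.} We do not identify the limit laws of $\tau_k/\mu_k$, and we do not characterise the weights for which this ratio tends to one. We also do not know the exact order of the fluctuations in Theorem \ref{th classes} (iii).

\paragraph{Outline.} Section \ref{sec spine} proves the monotonicity property. Section \ref{sec general} contains the proofs of Theorems \ref{th depth}, \ref{th profile}, \ref{th all times} and \ref{th comparison}. In Section \ref{sec classes}, we estimate the increments of $(\mu_k)$ and prove Theorem \ref{th classes}. Proposition \ref{prop degree} is proved in Section \ref{sec degree}.

\section{The tree seen at a typical birth}\label{sec spine}

A \emph{tree of type $i$} starts at time $0$ from one vertex, to which we assign the depth $i$. Each of its vertices of depth $j$, once born, has children at the points of an independent Poisson process of rate $f(j)$. By induction on $j\ge i$, the mean number of vertices of depth $j$ at time $t$ is
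\begin{equation}\label{eq mean}
e^{S_j-S_i}\frac{t^{j-i}}{(j-i)!}.
\end{equation}
In the tree of type $0$, let $b(v)$ be the birth time of $v$, let $N_j(t)$ be the number of vertices of depth $j$ born in $[0,t]$, and let $N(t)=(N_j(t))_{j\ge0}$. By lack of memory, the root and the first $n$ vertices born after it form $\T_n$. We write $T_k=b(v_{\tau_k})$.

The process may explode. Nevertheless, for every $k$, infinitely many of the $v_n$ have depth at least $k$. If $b(v_n)$ stays bounded, this holds because each generation is finite at finite times, by \eqref{eq mean}. Otherwise, every vertex is one of the $v_n$. Thus all the $\tau_{k,m}$ are finite.

Fix $k\ge1$ and $p\in(0,1]$. Mark each vertex of depth at least $k$ independently with probability $p$, and let $T$ be the birth time of the first marked vertex. The main case is $p=1$, where $T=T_k$. In that case we only consider types $i<k$ and depths $j\le k$ below. Profiles are ordered coordinatewise, and $\delta_j$ denotes the profile of a single vertex of depth $j$.

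Let $u_i(r)$ be the probability that a tree of type $i$ has no marked vertex at time $r$, root included. Let $X_i(r)$ have the law of its profile at time $r$, conditioned on this event.

\begin{lemma}\label{lem conditioned}
We have
\begin{equation}\label{eq u}
u_i(r)=(1-p\mathbf 1_{i\ge k})\exp\Big(-f(i)\int_0^r(1-u_{i+1}(s))\,ds\Big).
\end{equation}
The function $u_i$ is non-increasing, log-concave and integrable. The profile $X_i(r)$ is stochastically non-decreasing in $r$.
\end{lemma}

\begin{proof}
The ages at time $r$ of the children of the root form a Poisson process of rate $f(i)$ on $[0,r]$. The subtree of a child of age $s$ contains no mark with probability $u_{i+1}(s)$, independently of the others. This gives \eqref{eq u}. By definition $u_{i+1}$ is non-increasing, so $u_i$ is log-concave. It tends to zero because a marked vertex is eventually born, and so it decays exponentially.

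The children whose subtree contains a mark and the remaining children form independent Poisson processes. Hence $X_i(r)$ is the sum of $\delta_i$ and of independent copies of $X_{i+1}(s)$, where $s$ runs over a Poisson process of intensity $f(i)u_{i+1}(s)\,ds$ on $[0,r]$. This intensity does not depend on $r$, so increasing $r$ only adds terms.
\end{proof}

For $p=1$, these are the functions $u_i$ of Theorem \ref{th profile}. The next lemma will describe the ages of the ancestors of a typical vertex. Let $\Delta_j\coloneqq\{r_0>\cdots>r_{j-1}>0\}$.

\begin{lemma}\label{lem ages}
Let $j\ge1$ and let $\omega_0,\ldots,\omega_j$ be positive continuous functions on $[0,\infty)$. For $l\in\{j,j+1\}$, assume that $\prod_{i<l}\omega_i(r_i)$ is integrable on $\Delta_l$, and let $R^l$ have a density proportional to it. Then $R^j$ and $R^{j+1}$ can be coupled so that $R^j_i\le R^{j+1}_i$ for all $i<j$.
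\end{lemma}

\begin{proof}
Set
\begin{equation}\label{eq g}
g_0=\omega_0,\qquad g_{i+1}(r)=\omega_{i+1}(r)\int_r^\infty g_i(s)\,ds,
\end{equation}
and put $R^l_l=0$. Integrating out $r_0,\ldots,r_{i-1}$ shows that, given $R^l_{i+1},\ldots,R^l_l$, the variable $R^l_i$ has a density proportional to $g_i(r)\mathbf 1_{r>R^l_{i+1}}$. This conditional law is the same function of $R^l_{i+1}$ for both values of $l$, and it increases stochastically with $R^l_{i+1}$. Since $R^j_j=0\le R^{j+1}_j$, we can couple the coordinates $i=j-1,\ldots,0$ one after the other.
\end{proof}

For $j\ge1$, let $\mu(j)\coloneqq\E(N_j(T))$. The profile $B_j$ just before a typical birth at depth $j$ is defined by
\[
\mu(j)\,\E(\Phi(B_j))=\E\Big(\sum_{v:\,d(v)=j}\mathbf 1_{b(v)\le T}\,\Phi\big(N(b(v)-)\big)\Big)\qquad\text{for all }\Phi\ge0 .
\]

\begin{proposition}\label{prop monotone}
We have $\mu(j)=e^{S_j}\int_{\Delta_j}\prod_{i<j}u_i(r_i)\,dr_i<\infty$. Moreover, $B_j$ and $B_{j+1}$ can be coupled so that $B_j+\delta_j\le B_{j+1}$.
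\end{proposition}

\begin{proof}
The Mecke formula \cite{LP17} states that $\E\sum_{x\in\Pi}H(x,\Pi\setminus\{x\})=\int\E(H(x,\Pi))\,\lambda(dx)$ for a Poisson process $\Pi$ with diffuse intensity $\lambda$ and for $H\ge0$. We apply it $j$ times, along the line from the root to $v$. The birth times $0=s_0<\cdots<s_j=b(v)$ on this line have intensity $e^{S_j}ds_1\cdots ds_j$. Given these times, deleting the edges of the line leaves independent trees of types $0,\ldots,j-1$, rooted at the strict ancestors of $v$. At time $b(v)$, their ages are $r_i=s_j-s_i$. We have $b(v)\le T$ exactly when none of them contains a mark at that time. Therefore
\begin{equation}\label{eq spine}
\mu(j)\,\E(\Phi(B_j))=e^{S_j}\int_{\Delta_j}\E\Big(\Phi\Big(\sum_{i<j}X_i(r_i)\Big)\Big)\prod_{i<j}u_i(r_i)\,dr_i,
\end{equation}
where the $X_i(r_i)$ are independent. Taking $\Phi=1$ gives the formula for $\mu(j)$, which is finite since the $u_i$ are integrable.

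By \eqref{eq spine}, $B_j$ has the law of $\sum_{i<j}X_i(R^j_i)$, where $R^j$ is as in Lemma \ref{lem ages} with $\omega_i=u_i$. Lemmas \ref{lem conditioned} and \ref{lem ages} give a coupling in which this sum is at most $\sum_{i<j}X_i(R^{j+1}_i)$. The remaining term $X_j(R^{j+1}_j)$ of $B_{j+1}$ is at least $\delta_j$.
\end{proof}

\section{Depth and profile for arbitrary weights}\label{sec general}

\subsection{Concentration}

The following lemma is classical \cite{BP75}. We include the proof in our discrete setting.

\begin{lemma}\label{lem nbue}
Every NBUE variable satisfies \eqref{eq tails}.
\end{lemma}

\begin{proof}
Let $M=\E Y$ and $\pi(y)=\E((Y-y)_+)$. For $m\in\N$, \eqref{eq nbue} gives $M\,\P(Y\le m)\le M-\pi(m)\le m$, which is the first bound. On $[m,m+1]$, the function $\pi$ has slope $-\P(Y>m)\le-\pi(m)/M$. Hence $\pi'\le-\pi/M$ almost everywhere, and $\pi(y)\le Me^{-y/M}=\E((M\ee-y)_+)$ for $y\ge0$. Since $Y$ and $M\ee$ have the same mean, this implies the third bound. Finally, $\P(Y\ge xM)\le\pi((x-1)M)/M\le e^{1-x}$ for $x\ge1$.
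\end{proof}

\begin{proposition}\label{prop nbue}
In the setting of Section \ref{sec spine}, if $J$ is $k$-admissible, then $Y=\sum_{j\in J}N_j(T)$ is NBUE.
\end{proposition}

\begin{proof}
We have $Y\ge1$ because $\min J\le k$. Fix $m\in\N$, and let $\phi(j)$ be the probability that the coordinates of $B_j+\delta_j$ indexed by $J$ add up to more than $m$. By Proposition \ref{prop monotone}, $\phi$ is non-decreasing.

Exactly one vertex $v$ with $b(v)\le T$ is marked. The mark of $v$ is independent of the event $\{b(v)\le T\}$ and of $N(b(v)-)$. Summing over this vertex, we get
\[
\sum_{j\ge k}p\mu(j)=1\qquad\text{and}\qquad\P(Y>m)=\sum_{j\ge k}p\mu(j)\phi(j).
\]
In particular $\E Y<\infty$. On the other hand, $(Y-m)_+$ counts the vertices $v$ with $d(v)\in J$ and $b(v)\le T$ which are not among the first $m$ such vertices. Hence
\[
\E((Y-m)_+)=\sum_{j\in J}\mu(j)\phi(j).
\]
Now $\P(Y>m)$ is the $\mu$-weighted average of $\phi$ over $\{k,k+1,\ldots\}$. As $\phi$ is non-decreasing, this average is at least $\phi(j)$ for every $j<k$, and at least the average of $\phi$ over any initial segment of $\{k,k+1,\ldots\}$. Therefore $\sum_{j\in J}\mu(j)\phi(j)\le\P(Y>m)\sum_{j\in J}\mu(j)$, which is \eqref{eq nbue}.
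\end{proof}

\begin{proof}[Proof of Theorem \ref{th depth}]
Apply Proposition \ref{prop nbue} with $p=1$ and $J=\{1,\ldots,k\}$, so that $Y=\tau_k$. If $d(\T_n)>a(xn)$, then $\tau_k\le n<\mu_k/x$ for $k=a(xn)+1$. If $d(\T_n)<a(n/x)$, then $\tau_k>n\ge x\mu_k$ for $k=a(n/x)$. We conclude with \eqref{eq tails}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th all times}]
Write $Y_m$ for the variable of the statement. It is non-decreasing in $m$. Choose $p$ such that $(1-p)^m=1/2$, and let $G$ be the rank of the first marked vertex among the vertices of depth at least $k$. Then $G$ is geometric and independent of the trees, and both $\P(G\le m)$ and $\P(G\ge m)$ are at least $1/2$. By Proposition \ref{prop nbue}, $Y_G$ is NBUE. With $M=\E(Y_G)$, we obtain
\[
\E(Y_m)\le2M,\qquad\P(Y_m\le xM)\le2x,\qquad\P(Y_m\ge xM)\le2e^{1-x}.
\]
The second bound gives $\E(Y_m)\ge M\int_0^{1/2}(1-2x)\,dx=M/4$, and the theorem follows.
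\end{proof}

\subsection{Mean and covariances of the profile}

From now on $p=1$, so that $\mu(j)=\mu_k(j)$ and $B_k+\delta_k$ has the law of $N(T_k)$. For $0\le j<k$, let
\[
\theta_k(j)\coloneqq\frac{f(j)\mu_k(j)}{\mu_k(j+1)}.
\]
Theorem \ref{th profile} (ii) says that $\theta_k(j)$ is non-decreasing in $j$. We will use Pr\'ekopa's theorem \cite{Pre73}: integrating a log-concave function over some of its variables gives a log-concave function of the others.

\begin{proof}[Proof of Theorem \ref{th profile}]
Item (i) follows from Proposition \ref{prop monotone} and from Proposition \ref{prop nbue} with $J=\{j\}$.

For (ii), define $g_j$ by \eqref{eq g} with $\omega_i=u_i$. For $j<k$, item (i) gives
\begin{equation}\label{eq g mu}
g_j(0)=e^{-S_j}\mu_k(j),\qquad\int_0^\infty g_j=e^{-S_{j+1}}\mu_k(j+1),\qquad\frac1{\theta_k(j)}=\int_0^\infty\frac{g_j(r)}{g_j(0)}\,dr.
\end{equation}
By induction and Pr\'ekopa's theorem, each $g_j$ is log-concave. So, for $j<k-1$, the ratio
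\[
\frac{g_{j+1}(r)}{g_j(r)}=u_{j+1}(r)\int_0^\infty\frac{g_j(r+s)}{g_j(r)}\,ds
\]
is non-increasing in $r$. Thus $g_{j+1}(r)/g_{j+1}(0)\le g_j(r)/g_j(0)$, and $\theta_k(j+1)\ge\theta_k(j)$.

For (iii), all integrals are over $(0,T_k]$. By Proposition \ref{prop monotone}, for $0\le i\le k$ and $1\le j\le k$,
\begin{equation}\label{eq ordered pairs}
\E\int N_i(t)\,dN_j(t)=\mu_k(j)\,\E\big((B_j+\delta_j)(i)\big)\le\mu_k(j)\mu_k(i).
\end{equation}
Let $1\le i\le j<k$. The process $N_i$ jumps at rate $f(i-1)N_{i-1}$, and $N_{j+1}$ jumps at rate $f(j)N_j$. Using these two facts and then \eqref{eq ordered pairs}, we get
\begin{align}
\E\int N_j(t-)\,dN_i(t)&=f(i-1)\,\E\int N_j(t)N_{i-1}(t)\,dt=\frac{f(i-1)}{f(j)}\,\E\int N_{i-1}(t-)\,dN_{j+1}(t)\notag\\
&\le\frac{f(i-1)}{f(j)}\,\mu_k(i-1)\mu_k(j+1).\label{eq inversions}
\end{align}
Since $N_i(T_k)N_j(T_k)=\int N_i(t)\,dN_j(t)+\int N_j(t-)\,dN_i(t)$, adding \eqref{eq ordered pairs} and \eqref{eq inversions} proves (iii).
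\end{proof}

Summing the covariances, and recalling that $\LL_{\tau_k}(k)=1$, we find
\begin{equation}\label{eq variance}
\Var(\tau_k)\le2\sum_{0\le i<j<k}\frac{f(i)}{f(j)}\,\mu_k(i)\mu_k(j+1).
\end{equation}

\subsection{Comparison of two weight functions}

Given $N_0,\ldots,N_{j-1}$, the process $N_j$ is Poisson with intensity $f(j-1)N_{j-1}(t)\,dt$. We may therefore build the profile from independent Poisson processes $P_1,P_2,\ldots$ of rate one, by setting
\[
N_0=1,\qquad A_j(t)=f(j-1)\int_0^tN_{j-1}(s)\,ds,\qquad N_j(t)=P_j(A_j(t)).
\]
The tree is recovered by choosing each parent uniformly in the previous generation.

The clock $A_j$ vanishes up to time $T_{j-1}$, and then increases continuously and strictly to infinity. For $z>0$, let $Q_j(z)=N_{j-1}(A_j^{-1}(z))\ge1$. The change of variable $z=A_j(s)$ gives $A_{j+1}=\psi_j\circ A_j$, where
\begin{equation}\label{eq psi}
\psi_j(y)=\frac{f(j)}{f(j-1)}\int_0^y\frac{P_j(z)}{Q_j(z)}\,dz,\qquad Q_1=1,\qquad Q_{j+1}=P_j\circ\psi_j^{-1}.
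\end{equation}
The inverse $\psi_j^{-1}$ is well defined on $(0,\infty)$. Quantities attached to a second weight function $\tilde f$ carry a tilde.

\begin{lemma}\label{lem coupling}
Let $h\in\N$, and assume that $\rho_j\coloneqq\frac{\tilde f(j)f(h+j-1)}{\tilde f(j-1)f(h+j)}\ge1$ for all $j\ge1$. Take $\tilde P_j=P_{h+j}$. Then $\tilde\psi_j\ge\rho_j\psi_{h+j}$ for all $j\ge1$, and for $1\le j\le k$,
\[
\tilde A_j(\tilde T_k)\le A_{h+j}(T_{h+k})\qquad\text{and}\qquad\tilde\mu_k(j)\le\mu_{h+k}(h+j).
\]
\end{lemma}

\begin{proof}
We have $\tilde Q_1=1\le Q_{h+1}$. If $\tilde Q_j\le Q_{h+j}$, then \eqref{eq psi} gives $\tilde\psi_j\ge\rho_j\psi_{h+j}$. Hence $\tilde\psi_j^{-1}\le\psi_{h+j}^{-1}$ and $\tilde Q_{j+1}\le Q_{h+j+1}$. The first claim follows by induction.

Both $\tilde A_k(\tilde T_k)$ and $A_{h+k}(T_{h+k})$ equal the first jump time of $P_{h+k}$. Applying the inverse maps for $j=k-1,\ldots,1$ gives the inequality between the clocks. It implies that $\tilde N_j(\tilde T_k)\le N_{h+j}(T_{h+k})$.
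\end{proof}

\begin{proof}[Proof of Theorem \ref{th comparison}]
Use Lemma \ref{lem coupling} with $h=0$. Let $t$ and $\tilde t$ be the times of the $n$-th birth in the two processes. If $\tilde A_j(\tilde t)\ge A_j(t)$, then the same holds for $j+1$, because $\tilde\psi_j\ge\psi_j$ and these maps are non-decreasing. So there is $j_0$ such that $\tilde\LL_n(j)\le\LL_n(j)$ for $j<j_0$ and $\tilde\LL_n(j)\ge\LL_n(j)$ for $j\ge j_0$. This gives the result for $k\ge j_0$. For $k<j_0$, it suffices to note that both profiles have total mass $n+1$.
\end{proof}

\section{The depth at a given time}\label{sec classes}

\subsection{Increments of the means}

In this subsection $f$ is still arbitrary. For $k\ge1$, let
\[
F_k\coloneqq\max_{0\le i<k}\exp\Big(\frac{S_k-S_i}{k-i}\Big).
\]
We first bound the last generations at time $\tau_k$.

\begin{lemma}\label{lem front}
We have $\theta_k(k-1)\le10F_k$. Consequently, $e^{S_k-S_j}\mu_k(j)\le(10F_k)^{k-j}$ for $0\le j\le k$.
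\end{lemma}

\begin{proof}
Since $\mu_k(k)=1$, the function $e^{S_k}\prod_{i<k}u_i(r_i)$ is a probability density on $\Delta_k$. Let $R$ have this density, and let $G_i=R_i-R_{i+1}$ for $i<k$, with $R_k=0$. Set
\[
h_i=-u_i'/u_i=f(i)(1-u_{i+1}),\qquad\lambda_l=\sum_{i=0}^l\E(h_i(R_i)),\qquad\lambda_{-1}=0.
\]
We bound the joint tail of the gaps $G_l$ by an argument of Bobkov and Nazarov \cite{BN03}. For $y\in[0,\infty)^k$,
\[
\Psi(y)\coloneqq\P(G_l>y_l\text{ for all }l)=e^{S_k}\int_{\Delta_k}\prod_{i<k}u_i(r_i+y_i+\cdots+y_{k-1})\,dr_i .
\]
By Pr\'ekopa's theorem, $\Psi$ is log-concave. We have $\Psi(0)=1$, and since the $h_i$ are bounded and continuous, the derivative of $\Psi$ at $0$ in the direction $y$ is $-\sum_l\lambda_ly_l$. Hence $\Psi(y)\le\exp(-\sum_l\lambda_ly_l)$. Integrating this bound gives $\E\prod_l(G_l^{n_l}/n_l!)\le\prod_l\lambda_l^{-n_l}$ for all integers $n_l\ge0$.

Let $i<k$ and $q=k-1-i$. The variable $R_i$ is the sum of the $q+1$ gaps $G_l$ with $l\ge i$, and $\lambda_l\ge\lambda_i$ for these. By the multinomial formula, $\E(R_i^q/q!)\le\binom{2q}{q}\lambda_i^{-q}\le(4/\lambda_i)^q$. By \eqref{eq mean}, $h_i(r)\le e^{S_k-S_i}r^q/q!\le F_k^{q+1}r^q/q!$. Therefore
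\[
\lambda_i-\lambda_{i-1}\le F_k\,(4F_k/\lambda_i)^{k-1-i}.
\]
If $\lambda_{k-1}>10F_k$, a descending induction gives $\lambda_i\ge10F_k-F_k\sum_{q\ge0}2^{-q}=8F_k$ for all $i\ge-1$. This contradicts $\lambda_{-1}=0$.

Finally, $\lambda_{k-1}$ is the density at zero of $G_{k-1}=R_{k-1}$. This density is $e^{S_k}g_{k-1}$, so $\lambda_{k-1}=\theta_k(k-1)$ by \eqref{eq g mu}. The second claim follows from Theorem \ref{th profile} (ii), since $e^{S_k-S_j}\mu_k(j)=\prod_{l=j}^{k-1}\theta_k(l)$.
\end{proof}

The next two lemmas bound the increments from above and from below.

\begin{lemma}\label{lem upper}
For $1\le j\le k$, we have $\mu_{k+1}(j)\le10F_{k+1}\mu_k(j)/f(k)$ and
\begin{equation}\label{eq upper}
\mu_{k+1}(j)-\mu_k(j)\le\frac{f(j-1)}{f(k)}\,\mu_{k+1}(j-1)\le\frac{10F_j}{f(k)}\,\mu_{k+1}(j).
\end{equation}
If $f(i)\le Kf(l)$ for all $i\le l$, then
\begin{equation}\label{eq level bound}
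\log\mu_k(j)\le20\log(10K)\sum_{l=j}^{k-1}\frac{F_j}{f(l)}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Section \ref{sec spine} with $k+1$ in place of $k$. A vertex is born no later than $T_k$ if and only if no vertex of depth $k$ precedes it. Hence $\mu_k(j)=\mu_{k+1}(j)\P(B_j(k)=0)$. By Proposition \ref{prop monotone}, the ratio $\mu_{k+1}(j)/\mu_k(j)$ is non-decreasing in $j\in\{0,\ldots,k\}$. It is thus at most $\mu_{k+1}(k)=\theta_{k+1}(k)/f(k)$, and Lemma \ref{lem front} gives the first claim.

The same monotonicity shows that $\theta_k(j-1)$ is non-increasing in $k\ge j$. So $\theta_{k+1}(j-1)\le\theta_j(j-1)\le10F_j$, which is the second inequality in \eqref{eq upper}. The number of births at depth $j$ during $(T_k,T_{k+1}]$ is at most $\int_0^{T_{k+1}}N_k(t-)\,dN_j(t)$, so the first inequality follows from \eqref{eq inversions}.

For \eqref{eq level bound}, let $l\ge j$ and $y=F_j/f(l)$. If $y\le1/20$, then $\mu_{l+1}(j)/\mu_l(j)\le1/(1-10y)\le e^{20y}$. Otherwise, this ratio is at most $10K\le(10K)^{20y}$. Multiply over $l$ and use $\mu_j(j)=1$.
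\end{proof}

\begin{lemma}\label{lem lower}
For $k\ge1$,
\[
\mu_{k+1}-\mu_k\ge\frac{t_k}8\sum_{j=0}^kf(j)\mu_k(j),\quad\text{where}\quad t_k\coloneqq\frac1{10F_k}\log\Big(1+\frac{10F_k}{4f(k)}\Big)\ge\frac1{10F_k+4f(k)}.
\]
If $m\ge1$ and the numbers $f(h),\ldots,f(h+m-1)$ are within a factor $K$ of each other, then
\begin{equation}\label{eq flat}
\mu_{h+m}\ge\Big(1+\frac1{112K}\Big)^{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $D=T_{k+1}-T_k$. By the Markov property at $T_k$, \eqref{eq mean} and Lemma \ref{lem front},
\[
\P(D\le t_k)\le\sum_{j=0}^k\mu_k(j)e^{S_{k+1}-S_j}\frac{t_k^{k+1-j}}{(k+1-j)!}\le f(k)\,\frac{e^{10F_kt_k}-1}{10F_k}=\frac14 .
\]
By \eqref{eq tails}, $\P(N_j(T_k)>\mu_k(j)/2)\ge1/2$. So $\E(DN_j(T_k))\ge t_k\mu_k(j)/8$. The total birth rate after $T_k$ is at least $\sum_jf(j)N_j(T_k)$, and the first claim follows.

For the second claim, let $\tilde f=f(h+\cdot)$. The first claim gives $\tilde\mu_{l+1}\ge(1+1/(112K))\tilde\mu_l$ for $1\le l<m$. We have $\tilde\mu_1=1$, and $\mu_{h+m}\ge\tilde\mu_m$ by Lemma \ref{lem coupling}.
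\end{proof}

\subsection{Non-increasing weights}

Here $F_k=e^{S_k/k}\ge f(k)$. The numbers $\theta_k(0)\le\cdots\le\theta_k(k-1)\le10F_k$ have product $F_k^k$. Hence $\theta_k(j-1)\ge10^{-k/j}F_k$ for $1\le j\le k$. Let $\delta\in(0,1)$. Either the depths $j\le\delta k$ or the depths $j>\delta k$ carry half of $\mu_k$. In the second case we use $f(j-1)\mu_k(j-1)=\theta_k(j-1)\mu_k(j)$. In both cases, Lemma \ref{lem lower} gives
\begin{equation}\label{eq decreasing}
\frac{\mu_{k+1}}{\mu_k}\ge1+\frac1{160}\min\Big(\frac{f(\lfloor\delta k\rfloor)}{F_k},10^{-1/\delta}\Big)\log\Big(1+\frac{10F_k}{4f(k)}\Big).
\end{equation}
When this bound is poor, a second moment computation takes over.

\begin{lemma}\label{lem second moment}
Let $f$ be non-increasing, let $x\ge32$, and let $k,m\ge2x$ be integers. Assume that $f(\lfloor k/2\rfloor)\le F_k/x$. Then there is a deterministic $n_0$ such that $\P(\tau_k\le n_0<\tau_{k+m})\ge1-C/x$, where $C$ is an absolute constant.
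\end{lemma}

\begin{proof}
Multiply $f$ by a constant so that $S_k=0$. Let $h=\lfloor k/2\rfloor$ and $\Lambda=1/f(h)\ge x$. Then $S_h\ge h\log\Lambda$, so by concavity $S_i\ge i\log\Lambda$ for $i\le h$. Put
\[
s_1=(k!)^{1/k}(1+x/k),\qquad s_2=(k!)^{1/k}(1+2x/k),\qquad\bar N_j(s)=\E(N_j(s))=e^{S_j}s^j/j!.
\]
Let $s\in\{s_1,s_2\}$. Then $k/e\le s\le2k$ and $x\le\bar N_k(s)\le e^{2x}$. Moreover, $\bar N_{i+1}(s)\le\bar N_i(s)/8$ for $i\ge h$. In particular $\P(T_{k+m}\le s_2)\le e^{2x}8^{-m}\le1/x$.

The martingales $N_i-A_i$ are orthogonal, and
\[
N_j(s)-\bar N_j(s)=\sum_{i=1}^j\int_0^se^{S_j-S_i}\frac{(s-t)^{j-i}}{(j-i)!}\,d(N_i-A_i)(t).
\]
Evaluating the resulting beta integrals, we get for $1\le j\le k$,
\[
\frac{\Var N_j(s)}{\bar N_j(s)^2}=\sum_{i=1}^j\binom{2j-2i}{j-i}\frac{j!^2}{i!\,(2j-i)!\,\bar N_i(s)}\le\sum_{i=1}^j\frac{\min\big(\binom ji,4^{j-i}\big)}{\bar N_i(s)}\le\frac{2ej}{k\Lambda}+\frac2x\mathbf 1_{j>h}\le\frac9x .
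\]
Here we bounded the terms $i\le h$ by $(ej/(k\Lambda))^i$ and the others by $2^{i-j}/x$. Taking $j=k$ gives $\P(T_k>s_1)\le9/x$.

Let $Y(s)=\sum_{j=1}^kN_j(s)$ and $I=\sum_{j=1}^k\min(1,xj/k)\bar N_j(s_2)$. Since $s_1/s_2\le1-x/(2k)$, we have $\E Y(s_2)-\E Y(s_1)\ge I/3$. We bound the standard deviation of $Y(s)$ by the sum of those of the $N_j(s)$. The indices $j\ge k/x$ contribute at most $3I/\sqrt x$. For $j<k/x$, we use
\[
\sqrt{\frac{2ej}{k\Lambda}}\le\frac2{\sqrt x}\Big(\frac{xj}k+\frac1\Lambda\Big)\qquad\text{and}\qquad\frac{\bar N_j(s_2)}\Lambda\le f(j)\bar N_j(s_2)\le\frac{e(j+1)}k\bar N_{j+1}(s_2),
\]
so these indices contribute at most $8I/\sqrt x$. Let $n_0=(\E Y(s_1)+\E Y(s_2))/2$. By Chebyshev's inequality, $Y(s_1)\le n_0\le Y(s_2)$ with probability $1-O(1/x)$. It remains to note that $\tau_k\le Y(s_1)$ when $T_k\le s_1$, and that $\tau_{k+m}>Y(s_2)$ when $T_{k+m}>s_2$.
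\end{proof}

\begin{proof}[Proof of Theorem \ref{th classes} (i)]
Let $\vp\in(0,1/2)$ and $x=\max(32,C/\vp)$. We claim that there is $m=m(\vp)\ge2x$ such that, for every $k\ge1$, some deterministic $n_0$ satisfies $\P(\tau_k\le n_0<\tau_{k+3m})\ge1-\vp$. If $f(\lfloor l/2\rfloor)\le F_l/x$ for some $l\in[k+m,k+2m]$, this follows from Lemma \ref{lem second moment}. Otherwise, \eqref{eq decreasing} with $\delta=1/2$ gives $\mu_{k+2m}\ge(1+c)^m\mu_{k+m}$, where $c>0$ depends only on $x$. For large $m$, the claim then follows from Theorem \ref{th depth}, with $n_0=\sqrt{\mu_{k+m}\mu_{k+2m}}$.

Thus, for all $n$ and $k$, one of $\P(d(\T_n)<k)$ and $\P(d(\T_n)\ge k+3m)$ is at most $\vp$. It follows that $d(\T_n)$ is within $3m$ of its median with probability at least $1-2\vp$.

Now let $-\log f$ be regularly varying with index $\beta>0$. Then $\log F_k\sim\log f(k)/(1+\beta)$. Hence $F_k/f(k)\to\infty$, and $f(\lfloor\delta k\rfloor)\ge F_k$ for large $k$ if $\delta^\beta<1/(1+\beta)$. By \eqref{eq decreasing}, $\mu_{k+1}/\mu_k\to\infty$. If $k$ is chosen so that $\sqrt{\mu_{k-1}\mu_k}<n\le\sqrt{\mu_k\mu_{k+1}}$, Theorem \ref{th depth} shows that $\P(d(\T_n)\in\{k-1,k\})\to1$.
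\end{proof}

\subsection{Doubling weights}

\begin{proof}[Proof of Theorem \ref{th classes} (ii)]
The constants $c,C>0$ depend only on $K$ and may change from line to line. Let $\alpha=\log_2K$. For $i\le j$, the numbers $f(i)$ and $f(j)$ are within a factor $K((j+1)/(i+1))^\alpha$ of each other. Since $(k+1)^k/k!\le e^k$, this implies that $F_k\le Cf(k)$. By \eqref{eq flat} with $h=\lfloor k/2\rfloor$, we have $\mu_k\ge ce^{ck}$.

We next show that the small depths contribute little to $\mu_k$. Let $1\le j<k$. Starting from the first vertex of depth $j$, follow eldest children down to depth $k$. This takes a time $\Gamma\ge T_k-T_j$ which is independent of $N_0,\ldots,N_j$. It is a sum of independent exponential variables of rates $f(j),\ldots,f(k-1)$, all of which are at least $\kappa=f(j)(j/k)^\alpha/K$. So $\E(\Gamma^q/q!)\le\binom{2k}q\kappa^{-q}$ for $q\le j$. By \eqref{eq mean} and Lemma \ref{lem front},
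\[
\mu_k(j)\le\E(N_j(T_j+\Gamma))\le\sum_{q=0}^j\binom{2k}q\Big(\frac{10F_j}\kappa\Big)^q\le\Big(\frac{Ck}j\Big)^{(\alpha+1)j}.
\]
Hence, for a small $\delta=\delta(K)$ and all $k\ge k_0(K)$,
\[
\sum_{1\le j\le\delta k}\mu_k(j)\le k(C/\delta)^{(\alpha+1)\delta k}\le\mu_k/2.
\]
Therefore $\sum_jf(j)\mu_k(j)\ge cf(k)\mu_k$, and this also holds for $k<k_0$ after decreasing $c$. By Lemmas \ref{lem lower} and \ref{lem upper}, for all $k\ge1$ and $j\in\N$,
\[
e^c\mu_k\le\mu_{k+1}\le C\mu_k\qquad\text{and}\qquad1+\mu_k(j)\le1+\mu_{k+1}(j)\le C(1+\mu_k(j)).
\]
So $a(n)=\Theta(\log n)$. The two tail bounds follow from \eqref{eq tails}, applied to $\tau_{a(n)+m+1}$ and to $\tau_{a(n)-m}$. They show that $\tau_{(a(n)-m)_+}\le n<\tau_{a(n)+m+1}$ with probability close to one when $m$ is large. On this event, $\LL_n(j)$ lies between its values at these two times. Theorem \ref{th profile} (i) and the last display then give the tightness of the profile.
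\end{proof}

\subsection{Non-decreasing log-concave weights}

In this subsection $f(k+1)/f(k)$ is non-increasing and at least $1$. Then $F_k=f(k-1)$, and $(\ell_k)$ is non-decreasing. Let $w_k\coloneqq\max_j\mu_k(j)$, which is also non-decreasing in $k$. The first lemma is useful when $\ell_h$ is small compared to $h$, and the second one covers the other case.

\begin{lemma}\label{lem steep}
Let $n\ge1$ and $a=a(n)$. For $1\le h<a$, we have $\P(d(\T_n)<h)\le2h\ell_h/(a-h)^2$. For $h=a+1+2m$ with $m\ge1$, we have $\P(d(\T_n)\ge h)\le\sqrt{20h\ell_h}/m$.
\end{lemma}

\begin{proof}
Lemma \ref{lem coupling} with $\tilde f=f$ and a shift by one gives $\mu_{k+1}(j+1)\ge\mu_k(j)$. Clearly $\mu_{k+1}(j)\ge\mu_k(j)$ as well. Let $j^*\in\{1,\ldots,k\}$ be such that $\mu_k(j^*)=w_k$. Using the first inequality for $j\ge j^*$ and the second for $j\le j^*$, we get $\mu_{k+1}-\mu_k\ge w_k$. Moreover, $w_{k+1}\le10w_k$ by Lemma \ref{lem upper}, and \eqref{eq variance} gives
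\[
\Var(\tau_k)\le2\ell_kw_k\mu_k\le2k\ell_kw_k^2.
\]
For $h<a$ we have $n-\mu_h\ge(a-h)w_h$, so the first bound is Chebyshev's inequality.

For the second bound, let $q=\P(\tau_h\le n)$ and $y_k=\mu_k-n$. For $h-m<k\le h$, we have $q\le\P(\tau_k\le n)$. This probability is at most $2\ell_hw_k\mu_k/y_k^2$ by Chebyshev's inequality, and at most $n/\mu_k$ by \eqref{eq tails}. Multiplying the two bounds and using $w_k\le10(y_k-y_{k-1})$, we obtain
\[
q^2\le20\ell_hn\Big(\frac1{y_{k-1}}-\frac1{y_k}\Big).
\]
Summing over $k$ gives $mq^2\le20\ell_hn/y_{h-m}$. Finally, $y_{h-m}\ge mw_{a+1}\ge m\mu_{a+1}/(a+1)\ge mn/h$.
\end{proof}

\begin{lemma}\label{lem flat}
Let $\delta,\eta\in(0,1)$. Then $\mu_{\lfloor(1+\delta)h\rfloor}/\mu_h\to\infty$ as $h\to\infty$ along the integers such that $\ell_h\ge\eta h$.
\end{lemma}

\begin{proof}
Let $r=f(h)/f(h-1)$. By log-concavity, $\eta h\le\ell_h\le\sum_{i\ge1}r^{-i}$. So $r\le1+1/(\eta h)$ and $f(2h)\le e^{1/\eta}f(h)$. Let $(1+\delta/2)h\le k\le2h$. By \eqref{eq flat}, $\mu_k\ge e^{ch}$ for large $h$, where $c=c(\delta,\eta)>0$.

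Let $A=200/c$, and consider the depths $j\ge1$ such that $f(j-1)\le e^{-A}f(h)$. There are at most $h$ of them. For such a depth, log-concavity gives $f(j-1)/f(l)\le e^{-A(l-j+1)/h}$ for $j\le l\le h$, while $f(j-1)/f(l)\le e^{-A}$ for $l\ge h$. By \eqref{eq level bound} with $K=1$, we get $\log\mu_k(j)\le100h/A=ch/2$. For large $h$, these depths therefore carry at most half of $\mu_k$. All the other depths $1\le j\le k$ satisfy $f(j)\ge e^{-A-1/\eta}f(k)$. Lemma \ref{lem lower} now gives $\mu_{k+1}\ge(1+c')\mu_k$ with $c'=c'(\delta,\eta)>0$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th classes} (iii)]
Fix $\delta\in(0,1/4)$ and $\eta\in(0,1)$, and let $a=a(n)$, which tends to infinity. First take $h=\lfloor(1-\delta)a\rfloor$. If $\ell_h<\eta h$, then $\P(d(\T_n)<h)\le2\eta/\delta^2$ by Lemma \ref{lem steep}. Otherwise, this probability is at most $\mu_h/\mu_a=o(1)$, by Markov's inequality and Lemma \ref{lem flat}.

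Next take $h=a+1+2\lceil\delta a\rceil$ and $h'=\lfloor(1+\delta)h\rfloor$. If $\ell_h<\eta h$, then $\P(d(\T_n)\ge h')\le2\sqrt{20\eta}/\delta$ for large $n$. Otherwise, this probability is at most $n/\mu_{h'}\le\mu_h/\mu_{h'}=o(1)$ by \eqref{eq tails}. Letting $n\to\infty$, then $\eta\to0$, then $\delta\to0$ proves that $d(\T_n)/a\to1$ in probability.

For $1\le m\le a/4$, Lemma \ref{lem steep} gives $\P(|d(\T_n)-a|>2m)\le C\sqrt{a\ell_{2a}}/m$ for an absolute constant $C$. Larger deviations have vanishing probability by the above. This proves the tightness.

By log-concavity, $\sum_{l=j}^{k-1}f(j-1)/f(l)\le\ell_k$. So \eqref{eq level bound} gives $k\le\mu_k\le ke^{50\ell_k}$. Conversely, let $m\le k$ be the largest integer such that $f(k-m)\ge f(k)/2$. Then $f(i-m-1)\le f(i)/2$ whenever $m<i\le k$, so $\ell_k\le2(m+1)$. By \eqref{eq flat}, $\mu_k\ge(225/224)^{m-1}$. Hence $\log\mu_k=\Theta(\ell_k+\log k)$.
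\end{proof}

\subsection{Exponential weights}

For $K\ge1$ and $b>1$, let $\mathcal W(K,b)$ be the set of weight functions such that $f(i)\le Kb^{i-l}f(l)$ for all $i\le l$. By \eqref{eq level bound} and \eqref{eq variance}, there are constants $w$ and $C$, depending only on $K$ and $b$, such that on this set
\begin{equation}\label{eq exponential}
\mu_k(j)\le w\qquad\text{and}\qquad\Var(\tau_k)\le Ck.
\end{equation}

\begin{lemma}\label{lem perturbation}
Let $f,\tilde f\in\mathcal W(K,b)$ and $\varphi=\log(\tilde f/f)$. Then
\[
(\tilde\mu_k-\mu_k)^2\le CKwk\sum_{0\le i<l<k}b^{i-l}(\varphi(l)-\varphi(i))^2.
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$, the weight function $fe^{s\varphi}$ belongs to $\mathcal W(K,b)$. Write $\E_s$ for the corresponding expectation. The logarithmic derivative in $s$ of the probability of the first $n$ steps is the martingale
\[
M_n=\sum_{m<n}\Big(\varphi(d(V_m))-\E_s\big(\varphi(d(V_m))\mid\T_m\big)\Big).
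\]
With $\sigma=\min(\tau_k,n)$, we get $\frac d{ds}\E_s(\sigma)=\E_s(\sigma M_n)=\Cov_s(\sigma,M_\sigma)$. We have $\Var_s(\sigma)\le\Var_s(\tau_k)\le Ck$, and
\[
\E_s(M_\sigma^2)\le\E_s\sum_{m<\tau_k}\big(\varphi(d(V_m))-\varphi(d(\T_m))\big)^2.
\]
For $i<l$, the steps with $d(\T_m)=l$ and $d(V_m)=i$ are the births at depth $i+1$ during $(T_l,T_{l+1}]$. By \eqref{eq upper}, their mean number is at most $Kb^{i-l}w$. We conclude by applying the Cauchy--Schwarz inequality, integrating in $s$ and letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th classes} (iv)]
For $f(k)=c^k$, Lemma \ref{lem coupling} with $\tilde f=f$ shows that $\mu_{h+k}\ge\mu_h+\mu_k$. Hence $\mu_k/k$ converges to its supremum, which we denote by $1/\nu(c)$. By \eqref{eq level bound}, $e^{-50/(c-1)}\le\nu(c)\le1$, so $\nu(c)\to1$ as $c\to\infty$. By \eqref{eq flat}, $1/\nu(c)\ge(225/224)^{k-1}/k$ whenever $c^k\le2$, so $\nu(c)\to0$ as $c\downarrow1$. Lemma \ref{lem perturbation}, with $\varphi$ linear, shows that $1/\nu$ is locally Lipschitz.

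If $\tilde f(k+1)/\tilde f(k)\to c$, then $f$ and $\tilde f$ belong to a common $\mathcal W(K,b)$, and $\varphi(l+1)-\varphi(l)\to0$. Lemma \ref{lem perturbation} then gives $\tilde\mu_k/k\to1/\nu(c)$. By \eqref{eq exponential} and the Borel--Cantelli lemma, $\tilde\tau_k/k\to1/\nu(c)$ almost surely along the squares, and hence along all integers by monotonicity. This means that $d(\tilde\T_n)/n\to\nu(c)$.

It remains to prove that $\nu$ is strictly increasing. Let $f(k)=c^k$ and $\tilde f(k)=(\rho c)^k$ with $\rho>1$, and use Lemma \ref{lem coupling} with $h=0$. Put $y_j=A_j(T_k)$ and $\tilde y_j=\tilde A_j(\tilde T_k)\le y_j$. Since $A_j$ is the compensator of $N_j$, their means are $\mu_k(j)$ and $\tilde\mu_k(j)$. For $1\le j<k$,
\[
\psi_j(y_j)=y_{j+1}\ge\tilde y_{j+1}\ge\rho\,\psi_j(\tilde y_j).
\]
By \eqref{eq psi}, the slope of $\psi_j$ on $[0,y_j]$ is at most $cN_j(T_k)$. Therefore
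\[
y_j-\tilde y_j\ge\frac{(1-1/\rho)\,y_{j+1}}{cN_j(T_k)}.
\]
The variable $y_{j+1}$ is at least the first jump time of $P_{j+1}$. By the Cauchy--Schwarz inequality, $\E(y_{j+1}/N_j(T_k))\ge(\E\sqrt\ee)^2/w$. So $\mu_k(j)-\tilde\mu_k(j)$ is bounded below by a positive constant, uniformly in $1\le j<k$. Summing over $j$ gives $\nu(c)<\nu(\rho c)$.
\end{proof}

\section{Weights which also depend on the degree}\label{sec degree}

\begin{proof}[Proof of Proposition \ref{prop degree}]
We adapt Section \ref{sec spine} with $p=1$. Let $\kappa_i=\gamma_if(i)$. A vertex of depth $i$ with $m$ children now gives birth at rate $f(i)(1+\gamma_im)$. If $\gamma_i>0$, its birth times form a Poisson process of random intensity $\Lambda\kappa_ie^{\kappa_it}dt$, where $\Lambda$ is a gamma variable with shape $1/\gamma_i$ and rate $1$. If $\gamma_i=-1/b$, they are $b$ independent exponential variables of rate $-\kappa_i$.

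In all cases the mean intensity is $f(i)e^{\kappa_it}dt$. Moreover, the Palm law of the other births, given a birth at time $t$, does not depend on $t$. It is obtained by adding one to the shape if $\gamma_i>0$, by replacing $b$ variables by $b-1$ if $\gamma_i<0$, and it is unchanged if $\gamma_i=0$. We call a tree of type $i$ \emph{modified} if its root reproduces according to this law. Let $\hat u_i$ and $\hat X_i$ be the analogues of $u_i$ and $X_i$ for the modified tree.

Using the Palm laws in place of the Mecke formula, we see that \eqref{eq spine} holds with $X_i$ replaced by $\hat X_i$ and $u_i$ replaced by
\[
\omega_i(r)=e^{(\kappa_i-\kappa_{i-1})r}\,\hat u_i(r),\qquad\text{where }\kappa_{-1}=0.
\]
These functions do not depend on $j$. The functions $g_0,\ldots,g_{k-1}$ of \eqref{eq g} are integrable. Indeed, the first non-integrable one would be locally bounded, so all the later ones would be infinite, whereas $e^{S_k}\int g_{k-1}=\mu_k(k)=1$. Thus Lemma \ref{lem ages} applies.

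It remains to check that $X_i(r)$ and $\hat X_i(r)$ increase stochastically with $r$. We argue by descending induction on $i$, starting from $X_{k-1}=\hat X_{k-1}=\delta_{k-1}$. If $\gamma_i=0$, the proof of Lemma \ref{lem conditioned} applies.

If $\gamma_i>0$, let $\Lambda'=\Lambda e^{\kappa_ir}$. Under the conditioning, and given $\Lambda'$, the ages of the children of the root form a Poisson process of intensity $\Lambda'\kappa_ie^{-\kappa_is}u_{i+1}(s)\,ds$ on $[0,r]$. The conditional law of $\Lambda'$ is gamma, with unchanged shape and with rate
\[
e^{-\kappa_ir}+\int_0^r\kappa_ie^{-\kappa_is}(1-u_{i+1}(s))\,ds=1-\int_0^r\kappa_ie^{-\kappa_is}u_{i+1}(s)\,ds.
\]
This rate is non-increasing in $r$, so increasing $r$ again only adds children.

If $\gamma_i<0$, give a negative age to the children which are not yet born, and set $u_{i+1}(s)=1$ and $X_{i+1}(s)=0$ for $s<0$. Under the conditioning, the ages of the children are independent, with density proportional to $e^{-\kappa_is}u_{i+1}(s)\mathbf 1_{s\le r}$. They increase stochastically with $r$. By the induction hypothesis, so do the profiles of their subtrees.

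The proofs of Propositions \ref{prop monotone} and \ref{prop nbue} now apply without further change.
\end{proof}

\end{document}
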